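# EARLIEST-DEADLINE-FIRST SERVICE WITH FIRM DEADLINES IN HEAVY-TRAFFIC ACYCLIC NETWORKS

Claude

*Autonomous unpublished manuscript*

This paper determines how often deadlines are missed in a heavily loaded multiclass network in which service is earliest-deadline-first (EDF) and a customer is discarded when its end-to-end deadline passes. Lead times are of order $D$, and traffic intensities are within $O(1/D)$ of one. At a single station it is known that EDF is optimal and loses a fraction of order $1/D$ of the work. For Poisson input and arbitrary acyclic routes, we prove that a class $k$ customer misses its deadline with probability of exact order $(\log D)^{d_k}/D$, where the integer $d_k$ can be read off from the routes. The best achievable order of lost work is still $1/D$, so we obtain a complete description of the networks in which EDF is within a constant factor of optimal. In tree networks we find the exact factor by which losses are amplified from station to station. A line of exponential stations is worked out. There, $4\log D$ stations suffice to make EDF lose almost every customer, while a simple competing policy loses almost none.

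## 1. Introduction

A video frame or a control signal that arrives too late is useless. Such tasks are said to have *firm* deadlines, and they are discarded once they become late. Tasks with *soft* deadlines are completed regardless. In either case a designer wants to predict the fraction of deadlines that will be missed, and to know whether the usual scheduling rule, earliest-deadline-first (EDF), keeps this fraction small.

For one station these questions are well understood. Doytchinov, Lehoczky and Shreve [4] found the heavy traffic limit with soft deadlines. Kruk, Lehoczky, Ramanan and Shreve [8] did so with firm deadlines. They obtained an approximation for the fraction of lost work, which is $\sigma^2/(2\overline D)$ at traffic intensity one, where $\overline D$ is the mean lead time and $\sigma^2$ is the variance rate of the input. They also proved that EDF minimizes lost work. An earlier optimality theorem is due to Panwar, Towsley and Wolf [13].

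Kruk, Lehoczky, Shreve and Yeung [9] took the theory to multiclass acyclic networks with soft deadlines. They described the limiting lead-time profiles under the assumption that the scaled workloads converge. Kruk [7] showed that the limit can be unconventional. Stability of EDF networks was established by Bramson [2] and Kruk [6]. For networks with firm deadlines, Atar and Shadmi [1] proved a fluid limit in which deadlines are postponed at each move, and Liang and Dong [11] found numerically that EDF can be outperformed. We know of no earlier determination of the heavy traffic loss rate in such networks.

In this paper we study the networks of [9] with firm deadlines, and we make no convergence assumption. The single-station picture turns out to be false in general. Say that station $i$ *dominates* station $j$ if every route through $j$ passes through $i$ first. Each link in a chain of dominating stations multiplies the miss probability by a factor of order $\log D$, and no other feature of the routes affects its order. For example, in a line of $J$ unit-rate exponential stations with unit-rate Poisson input and lead time $D$, the fraction of missed deadlines is asymptotic to

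$$\frac{1}{(J-1)!\,D}\left(\frac{3\sqrt3}{2\pi}\log D\right)^{J-1}.\tag{1.1}$$

Here is a heuristic reason for the logarithm. Customers leave the first station with a lead time $x$ that is spread over $[0,D]$. While this lead time is near $x$, the second station behaves like a critical queue with deadline $x$ and loses work at a rate of order $1/x$. Averaging gives $D^{-1}\int_1^D dx/x$. The Brownian counterpart is the infinite variation of the reflection term when two barriers meet; see Burdzy, Kang and Ramanan [3] and Williams [16]. We therefore estimate the queueing network directly, at all scales between $1$ and $D$.

Our upper bound traces a late customer backward in time. It combines the time reversal of Loynes [12] with a form of the delay-sequence argument from packet routing [10]. The test functions that give the exact constants are modeled on those of Varadhan and Williams [15]. The competing policy uses the familiar idea of splitting a deadline among stations [5]. Our assumptions on the input are narrower than those of [9]: we need a renewal structure in deadline order, as holds for Poisson arrivals, together with finite moments and positive lead times.

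Section 2 describes the model, and Section 3 states the main results. Section 4 collects facts about busy intervals and random walks. Sections 5 and 6 contain the upper and lower bounds, and Section 7 computes the constants. The main theorems are assembled in Section 8, and Section 9 treats the exponential line.

## 2. The model

**2.1. System topology.** There are $J$ stations and $K$ customer classes. Class $k$ follows a fixed route $\mathcal P(k)$ on which no station appears twice. Different routes may take the stations in different orders. As in [9], $\mathcal C(j)$ is the set of classes that visit station $j$, assumed nonempty, and $\mathcal S(k|j)$ is the set of stations that precede $j$ on $\mathcal P(k)$.

**2.2. Deadlines, service times and lead times.** The systems are indexed by a large integer $D$, which plays the role of $\sqrt n$ in [9]. Customers $m=1,2,\dots$ are numbered in the order of their deadlines $t_1<t_2<\cdots$. We fix a constant $t_0<t_1$ and allow finitely many further customers, numbered $m\le0$, with deadlines at most $t_0$.

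Customer $m$ has class $k_m$ and enters the network at time $t_m-L_m$. Its service time at station $j$ is $v_{j,m}=\rho_jw_{j,m}$, which is positive if $j\in\mathcal P(k_m)$ and zero otherwise. Put $u_m=t_m-t_{m-1}$, and call $(u_m,k_m,w_{1,m},\dots,w_{J,m})$ the *mark* of customer $m$.

**(A1)** The marks of customers $m\ge1$ have a common law that does not depend on $D$ and has finite moments of all orders. Each of these marks is independent of the data of all customers with smaller numbers.

**(A2)** There are constants $0<y_*\le y^*<\infty$ such that $y_*D\le L_m\le y^*D$.

The main example is *Poisson input*. The classes arrive from time zero on in independent Poisson streams, and each customer draws its service times and lead time from a distribution that depends on its class. By the displacement theorem, the deadlines beyond $t_0=y^*D$ form an independently marked Poisson process, so the independence in (A1) holds. Another example is a renewal stream with independent class labels and a common constant lead time.

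**2.3. EDF discipline.** Each station works at unit rate on its customer with the earliest deadline, under preempt-resume. A customer who has not finished its route by its deadline *misses* the deadline and is removed. Let $U_{j,m}$ be the part of $v_{j,m}$ that is never performed. The long-run lost work per customer at station $j$ is

$$\ell_j=\limsup_{N\to\infty}\frac1N\sum_{m=1}^N\mathbb EU_{j,m}.$$

**2.4. Heavy traffic and nondegeneracy assumptions.**

**(A3)** $\mathbb Eu_1=\mathbb Ew_{j,1}=1$ and $|\rho_j-1|\le\gamma/D$ for all $j$, where $\gamma$ is a constant.

**(A4)** The covariance matrix $\Gamma$ of $(w_{j,1}-u_1)_{j\le J}$ is nonsingular, and $\mathbb P\{k_1=k,\ w_{j,1}>u_1\}>0$ whenever $j\in\mathcal P(k)$.

For Poisson input, (A4) holds if service times are nonconstant and are independent across stations given the class.

Assumptions (A1)–(A4) are in force throughout, and $D$ is taken sufficiently large. The letters $c$ and $C$ denote positive constants that depend only on the routes, the law of the marks, $y_*$, $y^*$ and $\gamma$.

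## 3. Dominating stations and lost work

Write $i\prec j$, and say that $i$ *dominates* $j$, if $i\in\mathcal S(k|j)$ for every $k\in\mathcal C(j)$. This is a strict partial order. Define

$$d(j)=\max\{d:\text{there is a chain }a_0\prec a_1\prec\dots\prec a_d=j\},\qquad d_k=\max_{j\in\mathcal P(k)}d(j).$$

In a line, $d(j)=j-1$. With the two routes $(1,2,4)$ and $(1,3,4)$, we have $d(4)=1$. In the two-station example of [9], both stations have external arrivals and every $d_k$ is zero.

**Theorem 3.1** (Order of the miss probability). *For every class $k$ and every $m\ge2D^2$,*

$$c\,\frac{(\log D)^{d_k}}{D}\le\mathbb P\{\text{customer $m$ misses its deadline}\mid k_m=k\}\le C\,\frac{(\log D)^{d_k}}{D}.$$

*The same bounds hold for $\mathbb E[\sum_jU_{j,m}\mid k_m=k]$.*

**Theorem 3.2** (Best achievable order). (a) *Every scheduling policy, even one that knows the future, has $\ell_j\ge c/D$ for all $j$.*

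(b) *For Poisson input, there is a nonanticipating policy under which $\sum_j\ell_j$ and the long-run fraction of missed deadlines are both at most $C/D$.*

*Thus, for Poisson input, the total work lost by EDF exceeds the optimum by a factor of exact order $(\log D)^{\max_jd(j)}$. This factor is bounded if and only if no station dominates another.*

We call stations $1,\dots,j$ a *branch* if, for each $i\le j$, every route containing $i$ begins with $1,\dots,i$. In a tree network entered at its root, every path from the root is a branch. For $2\le i\le j$, let $\Gamma_i$ be the submatrix of $\Gamma$ with indices $i-1$ and $i$, and put

$$b_i=\frac{\Gamma_{i-1,i}}{\Gamma_{i-1,i-1}},\qquad s_i=\frac{\sqrt{\det\Gamma_i}}{\Gamma_{i-1,i-1}},\qquad \kappa_i=\frac{s_i}{\arctan(b_i/s_i)+\arctan((1-b_i)/s_i)}.$$

**Theorem 3.3** (Amplification along a branch). *If $1,\dots,j$ is a branch and $j\ge2$, then*

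$$\ell_j=\kappa_2\cdots\kappa_j\,\frac{(\log D)^{j-1}}{(j-1)!}\;\ell_1\,\bigl(1+O((\log D)^{-1/2})\bigr).$$

Station 1 of a branch is a single EDF queue with reneging, the model of [8]. The amplification factor depends neither on the lead-time distributions nor on the $\rho_i$. We do not identify the leading constants outside branches.

## 4. Busy intervals and backward random walks

Fix $m\ge2D^2$. Customer $m-n$ is said to have *rank* $n$, and **in Sections 4–6 subscripts denote ranks**. Thus $t_0>t_1>\cdots$, $u_n=t_n-t_{n+1}$, and higher rank means higher priority. Let $\mathcal F_n$ be generated by the marks of ranks below $n$, and put

$$X_j(n)=\sum_{l<n}(v_{j,l}-u_l).$$

The ranks in $[p,n)$ bring the work $X_j(n)-X_j(p)+t_p-t_n$ to station $j$.

For $j\in\mathcal P(k)$, let $\mu_{k,j}=\mathbb E[w_{j,0};k_0=k]$, and let $\mu\in(0,1]$ be the smallest of these numbers. Let $S(n)$ be the centered random walk whose coordinates are $\sum_{l<n}(u_l-1)$ and $\sum_{l<n}(w_{j,l}\mathbb I_{\{k_l=k\}}-\mu_{k,j})$. We use the $\ell^1$ norm and write $S^*(n)=\max_{l\le n}|S(l)|$. If $n\le n'$ and $e=|S(n')-S(n)|$, then

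$$|X_j(n')-X_j(n)|\le2e+\gamma(n'-n)/D,\qquad |t_n-t_{n'}-(n'-n)|\le e,\tag{4.1}$$

and, for $j\in\mathcal P(k)$,

$$\text{class $k$ work for station $j$ among the ranks in }[n,n')\ \ge\ \tfrac12\bigl(\mu(n'-n)-e\bigr).\tag{4.2}$$

Put $N(s)=\min\{n\le m:t_n\le s\}$, with $\min\varnothing=\infty$. "Just before $\tau$" means throughout some interval $(\tau-\varepsilon,\tau)$. A *witness* is a triple $(j,p,\tau)$ such that the customer of rank $p$ is at station $j$ just before time $\tau$. Note that $p\le N(\tau)$. Given a witness, let $[\beta,\tau)$ be the longest interval ending at $\tau$ during which station $j$ always holds a customer of rank at least $p$, and put $q=N(\beta)$.

**Lemma 4.1.** *For every witness with $p<m$ the following hold.*

(a) *$X_j(n)-X_j(p)\ge-(t_p-\tau)$ for all $n\le m$ with $p\le n<q$.*

(b) *If $q<\infty$, the customers with ranks in $[p,q)$ who reach station $j$ before time $\beta$ bring to it total work at most*

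$$t_p-\tau+X_j(q)-X_j(p)+u_{q-1}.$$

*Customer $p$ is not among them.*

*Proof.* If $p\le n<q$, then $t_n>\beta$. During $(t_n,\tau)$ the station is busy with ranks in $[p,n)$, because all higher ranks have expired. Hence $X_j(n)-X_j(p)+t_p-t_n\ge\tau-t_n$, which is (a).

The customers in (b) are absent just before $\beta$, so they have left station $j$ for good. The work done during $[\beta,\tau)$ therefore belongs to the other ranks in $[p,q)$, and it amounts to at least $\tau-t_{q-1}$. Subtract this from the total work of these ranks. $\square$

For $z\ge1$, let $\zeta=\zeta_j(z)=\min\{n:X_j(n)<-z\}$. The next estimates are classical for centered walks. We include a proof that allows for the drift.

**Lemma 4.2.** (a) *For integers $1\le R\le D$, $\mathbb E[\zeta\wedge R^2]\le CzR$.*

(b) *There is a constant $\eta>0$ such that, for integers $z\le R\le\eta D$,*

$$\mathbb P\{\zeta>R^2,\ z+X_j(R^2)\ge\eta R,\ S^*(R^2)\le R/\eta\}\ge cz/R.$$

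*Proof.* Let $W_0=0$ and $W_{n+1}=(W_n+u_n-v_{j,n})^+$. By time reversal, $\mathbb P\{\zeta>n\}=\mathbb P\{W_n\le z\}$. Let $\psi$ be the $C^1$ convex function with $\psi(0)=\psi'(0)=0$ and $\psi''=\mathbb I_{[0,2z]}$. Since $w_{j,n}-u_n$ is centered and nonconstant,

$$\mathbb E[\psi(W_{n+1})-\psi(W_n)]\ge c\,\mathbb P\{W_n\le z\}-2z\gamma/D.$$

Sum over $n<R^2$ and use $\mathbb E\psi(W_{R^2})\le2z\,\mathbb EW_{R^2}\le CzR$. This proves (a).

For (b), let $\mathcal A=\{\zeta>R^2\}$, $Y=z+X_j(R^2)$ and $S^*=S^*(R^2)$. Part (a), optional stopping and Doob's inequality give

$$\mathbb E[Y;\mathcal A]\ge(1-C\eta)z,\qquad\mathbb P(\mathcal A)\le Cz/R,\qquad\mathbb E[(S^*)^2;\mathcal A]\le CzR.$$

Also $Y\le C(R+S^*)$. Hence each of the events $\{Y<\eta R\}$ and $\{S^*>R/\eta\}$ contributes at most $C\eta z$ to $\mathbb E[Y;\mathcal A]$. For small $\eta$, the rest of $\mathcal A$ contributes at least $z/2$, and there $Y\le CR/\eta$. $\square$

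## 5. Tracing a customer upstream

Fix an integer $x\ge1$. We measure the backward walk by its size rather than by its number of steps. Define

$$M(n)=x+\sqrt n+S^*(n),\qquad r_h=2^hx,\qquad\theta_h=\min\{n:M(n)\ge r_h\},\qquad\omega_h=M(\theta_h)/r_h.$$

Then $\theta_0=0$, $\theta_h\le r_h^2$ and $\omega_h\ge1=\omega_0$. By (4.1), $|X_j(n)|\le CM(n)$ for $n\le D^2$. Let $H$ be the largest integer with $r_H\le\varepsilon_0D$, where $\varepsilon_0\le1$ is a small constant chosen below. We assume $H\ge1$, since otherwise the bounds we seek are trivial.

Given a constant $B\ge1$ and integers $0\le h<h'\le H$, we use the following terms.

- Station $j$ *persists* on $[h,h']$ if $X_j(n)\ge-Br_h$ for $\theta_h\le n<\theta_{h'}$.
- The interval $[h,h']$ is *fast* if $\theta_{h'}-\theta_h\le Br_{h'}$.
- The interval is *costly* if $h'=h+1$, or if it is fast, or if two distinct stations persist on it.

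All these events belong to $\mathcal F_{\theta_{h'}}$.

**Lemma 5.1.** *For each $B$ there are $C$ and $\delta>0$ such that*

$$\mathbb E[\omega_{h'}^2;\ j\text{ persists on }[h,h']\mid\mathcal F_{\theta_h}]\le C\omega_h^2\,2^{-(h'-h)},\tag{5.1}$$

$$\mathbb E[\omega_{h'}^2;\ [h,h']\text{ is costly}\mid\mathcal F_{\theta_h}]\le C\omega_h^2\,2^{-(1+\delta)(h'-h)}.\tag{5.2}$$

*Proof.* All expectations are conditional on $\mathcal F_{\theta_h}$. Let $\mathcal J$ be a set of stations and let $z=C\omega_hr_h$, with $C$ large. Let $T$ be the first $n$ at which $X_j(\theta_h+n)-X_j(\theta_h)<-z$ for some $j\in\mathcal J$. If all stations in $\mathcal J$ persist, then $\theta_{h'}-\theta_h\le T\wedge r_{h'}^2$. Doob's inequality and Wald's identity give

$$\mathbb E[\omega_{h'}^2;\ \text{all of $\mathcal J$ persist}]\le C\omega_h^2\,4^{-(h'-h)}+Cr_{h'}^{-2}\,\mathbb E[T\wedge r_{h'}^2].\tag{5.3}$$

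With $\mathcal J=\varnothing$, this proves (5.2) when $h'=h+1$. With $\mathcal J=\{j\}$, Lemma 4.2(a) gives (5.1).

Next suppose the interval is fast. Then $M(\theta_{h'})\le M(\theta_h)+Y$, where $Y$ is $\sqrt{Br_{h'}}$ plus the maximal displacement of $S$ in the $Br_{h'}$ steps after $\theta_h$. Since $\omega_{h'}\ge1$,

$$\omega_{h'}^2\le4M(\theta_h)^2/r_{h'}^2+16Y^4/r_{h'}^4.$$

As $\mathbb EY^4\le Cr_{h'}^2$, the right-hand side has expectation at most $C\omega_h^24^{-(h'-h)}$.

Finally, let $\mathcal J$ consist of two stations. We claim that for some fixed $g$ and $h'=h+g$, the left-hand side of (5.3) is at most $2^{-g-1}\omega_h^2$ whenever $h$ and $H-h$ are large enough. The first term in (5.3) is at most $2^{-g-2}\omega_h^2$ for large $g$. By Lemma 4.2(a), the second is at most $C\omega_h2^{-g}$. This suffices when $\omega_h\ge4C$.

When $\omega_h<4C$, we have $z\le C'r_h$. Let $T^*$ be the exit time from the quadrant of a planar Brownian motion started at $(C',C')$, with the covariance given by $\Gamma$. By Donsker's theorem, as $h$ and $H-h$ tend to infinity, the upper limit of the second term is at most $C4^{-g}\mathbb E[T^*\wedge4^g]$. A linear map takes this process to a standard Brownian motion in a wedge of angle $\alpha<\pi$. Spitzer [14] proved that the exit time from such a wedge has finite moments of all orders below $\pi/(2\alpha)$, a number that exceeds $1/2$. Hence $4^{-g}\mathbb E[T^*\wedge4^g]=o(2^{-g})$, and the claim follows.

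Persistence passes to subintervals. We may therefore apply the claim to consecutive blocks of length $g$, paying a constant for each of the boundedly many remaining unit steps. This proves (5.2) with $\delta=1/g$. $\square$

For $j\in\mathcal P(k)$, let $\mathcal A_{k,j}(x)$ be the event that there is a witness $(j,p,\tau)$ with $p\ge0$, customer $p$ of class $k$, and $\tau\ge t_0-x$. Let $d(k,j)$ be the maximum of $d(i)$ over $i\in\mathcal S(k|j)\cup\{j\}$. The routes enter the upper bound through the following deterministic lemma.

**Lemma 5.2.** *There is a constant $B$ such that, for all small $\varepsilon_0$, the following holds on $\mathcal A_{k,j}(x)$. The interval $[0,H]$ can be cut into at most $C$ intervals with integer endpoints. All but at most $d(k,j)+1$ of them are costly, and some station persists on each of the others.*

*Proof.* The *level* of a time $s$ is $\lambda(s)=\sup\{h:\theta_h\le N(s)\}$. It can only increase as $s$ decreases. Say that a witness has *size* $A$ if $t_p-\tau\le AM(N(\tau))$.

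The witness given by $\mathcal A_{k,j}(x)$ has size $1$. Put $h=\lambda(\tau)\wedge H$. If $h\ge1$ and $n=\theta_h-1$, then $t_0-t_n<x$, so $n\le M(n)<r_h$ by (4.1). Thus $[0,h]$ is fast, and we take it as the first interval. If $h=H$ we are finished.

*Step 1: properties of one witness.* Consider any witness $(i,p,\tau)$ of size $A$. By Lemma 4.1(a), if $B\ge A+C$, then

$$i\text{ persists on }[h,h']\quad\text{whenever }\lambda(\tau)<h<h'\le\lambda(\beta)\wedge H.\tag{5.4}$$

Call the witness *terminal* if $\lambda(\beta)\ge H$. Suppose it is not, and write $M=M(q)<r_H$. The bound in Lemma 4.1(b) is at most $(A+C)M$. By (4.2), there is an $A_1$, depending on $A$, with the following property. If $\nu=\lceil A_1M\rceil$, then any $\nu$ consecutive ranks below $q$ bring more than $(A+C)M$ work of each class in $\mathcal C(i)$ to station $i$.

Call the witness *long* if $q-p\ge\nu$ and *short* otherwise. For a short witness, and $B\ge2A_1+1$,

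$$[h,\lambda(\beta)]\text{ is fast whenever }\lambda(\tau)<h<\lambda(\beta).\tag{5.5}$$

If the witness is long, then for every $k'\in\mathcal C(i)$ some class $k'$ customer of rank $p'\in[q-\nu,q)$ has not reached $i$ before $\beta$. If it is short, the same is true for the class of customer $p$, with $p'=p$. In both cases

$$0<t_{p'}-\beta\le\nu+2M\le(A_1+3)M.$$

For small $\varepsilon_0$ this is less than $y_*D$, so the customer entered the network before $\beta$. Just before $\beta$ it is therefore at some station $i'\in\mathcal S(k'|i)$. We call $(i',p',\beta)$ a *successor* of class $k'$. It is a witness of size $A_1+3$.

Starting from any witness and repeatedly taking a successor of the same class, we move upstream along one route. After at most $J$ witnesses we reach a terminal one. Call this sequence a *trail*. The construction below uses at most $J(J+1)$ generations of successors. Hence all sizes are bounded by a constant, which determines $B$ and the upper bound on $\varepsilon_0$.

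*Step 2: cutting the interval.* We keep a current level $h<H$ and a family of trails, each starting at a level at most $h$. Initially the family consists of the trail of the original witness.

If $h$ equals $\lambda(\tau)$ or $\lambda(\beta)$ for some witness in the family, cut off $[h,h+1]$. Otherwise each trail contains a *current* witness with $\lambda(\tau)<h<\lambda(\beta)$. We then make the first of the following moves that applies.

(i) If some current witness is short, cut off the fast interval (5.5).

(ii) If two current witnesses are at different stations, cut at the smallest of $H$ and their two levels $\lambda(\beta)$. Both stations persist by (5.4).

(iii) Otherwise all current witnesses are at one station $a$. Choose one of them and cut off $[h,\lambda(\beta)\wedge H]$, on which $a$ persists. If this witness is terminal, stop. If not, it is long. Replace the family by the trails of its successors, one for each class in $\mathcal C(a)$.

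We continue until $H$ is reached. Only move (iii) can produce an interval that is not costly. Every other move ends at $H$, or starts or ends at the level of an endpoint in the family. So each family gives rise to boundedly many moves.

The station of the first move (iii) lies in $\mathcal S(k|j)\cup\{j\}$. If one move (iii) occurs at $a$ and the next at $a'$, then $a'\in\mathcal S(k'|a)$ for every $k'\in\mathcal C(a)$. That is, $a'\prec a$. Hence there are at most $d(k,j)+1$ such moves. $\square$

**Proposition 5.3.** *With $d=d(k,j)$,*

$$\mathbb P(\mathcal A_{k,j}(x))\le Cx\,\frac{(\log D)^d}{D},\qquad\mathbb P(\mathcal A_{k,j}(1)\mid\mathcal F_1)\le C\bigl(1+|S(1)|\bigr)^2\,\frac{(\log D)^d}{D}.$$

*Proof.* Fix the cut points in Lemma 5.2, the choice of costly intervals, and the persisting stations on the others. Applying Lemma 5.1 to each interval in turn bounds the probability of this pattern by $C2^{-H}2^{-\delta L}$, where $L$ is the total length of the costly intervals.

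Given the lengths of the costly intervals, the other lengths have a prescribed sum. There are at most $d+1$ of them, so they can be chosen in at most $H^d$ ways. The sum over the costly lengths converges. This gives $C2^{-H}H^d$ and proves the first bound.

If $x=1$, then $\theta_1=1$. Removing $[0,1]$ from the first interval preserves its type. The same computation on $[1,H]$, conditional on $\mathcal F_1$, proves the second bound. $\square$

## 6. Forcing a missed deadline

For the lower bound we construct many disjoint scenarios in which the stations of a chain become congested one after another, on shorter and shorter time scales. A loss upstream removes work from later stations, so each scenario must also keep such losses from interfering.

Set

$$c_l=(\mu/8)^l\min\{y_*,1/(8J)\},\qquad\varepsilon=\mu c_J/100,\qquad A=\max\{y^*,8\}.$$

Given a station $a$, define a path $\varphi$ on $[0,2]$ as follows. For $i\ne a$, $\varphi_i(s)=-s$. The coordinate $\varphi_a$ interpolates linearly the values $0,\ A+2,\ -2$ at $s=0,1,2$. For an integer $R\le D$, let $\mathcal T(a,R)$ be the event that

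$$|X_i(n)-R\varphi_i(n/R^2)|\le\varepsilon R\qquad\text{for all $i$ and all }n\le2R^2,\tag{6.1}$$

$$|S(n')-S(n)|\le\varepsilon R\qquad\text{for }n\le n'\le2R^2\text{ with }n'-n\le R^{3/2}.\tag{6.2}$$

By (A1), Rosenthal's inequality and a union bound, (6.2) fails with probability $O(R^{-2})$. For large $R$, (6.2) and (4.1) imply that $u_n\le2\varepsilon R$ and that each $X_i$ changes by at most $3\varepsilon R$ over $R^{3/2}$ ranks. They also imply that $\lfloor R^{3/2}\rfloor$ consecutive gaps have sum greater than $2AR$.

**Lemma 6.1.** *Let $R$ be larger than a suitable constant. Suppose that $\mathcal T(a,R)$ occurs, and that ranks in $[0,R^2)$ are served at $a$ only when their lead time is at most $AR$. Let $0\le p\le\varepsilon R^2/(2A+4)$. If customer $p$ is in service at $a$ just before $\tau$ and has received service $s$ there by time $\tau$, then*

$$t_p-\tau+s\le u_p+X_a(p+1)-\min_{p<n\le R^2}X_a(n).\tag{6.3}$$

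Here the lead time of a customer is the time remaining until its deadline.

*Proof.* We begin with a consequence of Lemma 4.1(b). Let $(i,n,\tau')$ be a witness of class $k$ with $q\le2R^2$. Suppose that all class $k$ ranks in $[n,q)$ reach $i$ with lead time at least $c'R$, where $c_J\le c'\le1$. Then

$$t_n-\tau'+X_i(q)-X_i(n)\ge\mu c'R/5.\tag{6.4}$$

To see this, put $\nu=\lfloor c'R/2\rfloor$. Every rank in $[n\vee(q-\nu),q)$ has lead time less than $c'R$ at time $\beta$. Those of class $k$ have therefore reached $i$ before $\beta$. Since customer $n$ has not, $n<q-\nu$. By (4.2), these customers bring work at least $\mu c'R/4-\varepsilon R$. Lemma 4.1(b) and $u_{q-1}\le2\varepsilon R$ now give (6.4).

*Step 1: every rank in $[0,3R^2/2]$ whose route contains $a$ reaches $a$ with lead time at least $c_JR$.*

Fix $k\in\mathcal C(a)$. We show by induction on $l$, for as long as the first $l$ stations of $\mathcal P(k)$ differ from $a$, that class $k$ ranks up to $(2-l/(2J))R^2$ reach the $(l+1)$st station with lead time at least $c_lR$. For $l=0$ this follows from (A2).

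If it first fails for $l$ at rank $n$, then $(i,n,t_n-c_lR)$ is a witness, where $i$ is the $l$th station. By (6.1),

$$X_i(n')-X_i(n)\le2\varepsilon R-(n'-n)/R\qquad\text{for }n\le n'\le2R^2.$$

Lemma 4.1(a) then gives $q\le n+(c_l+2\varepsilon)R^2+1\le n+R^2/(2J)$. So the induction hypothesis permits (6.4) with $c'=c_{l-1}$. It yields $c_l+2\varepsilon\ge\mu c_{l-1}/5$, which is false.

*Step 2: if a rank $n\in[0,R^2)$ is removed at station $a$, then no rank in $[0,n)$ is served at $a$ before $t_n$.*

Consider the witness $(a,n,t_n)$. If $\beta>t_n-AR$, then $q-n\le R^{3/2}$. Step 1 and (6.4) then give $3\varepsilon\ge\mu c_J/5$, which is false. So $\beta\le t_n-AR$. Lower ranks cannot be served before $t_n-AR$, by hypothesis, or during $[\beta,t_n)$, by priority.

*Step 3.* Let $p'$ be the least rank above $p$ with $t_{p'}<\tau+c_JR$. Since $t_p-\tau\le AR$, we have $p'-p\le R^{3/2}$, and (6.1) gives $X_a(p')\le2\varepsilon R$. Moreover,

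$$t_{p'}-\tau\ge-2\varepsilon R,\qquad\text{and}\qquad t_{p'}-\tau\ge(c_J-2\varepsilon)R\ \text{ if }p'>p+1.\tag{6.5}$$

Let $n$ be the least rank in $(p,R^2)$ that is removed at $a$, and put $e=0$. If there is no such rank, put $n=R^2$ and $e=AR$. By Step 2 or the hypothesis, ranks in $[0,n)$ are served at $a$ only after $t_n-e$. In both cases $n\ge p'$.

By Step 1, the ranks in $[p',n)$ that visit $a$ reach it before $\tau$. They are absent just before $\tau$, because $p$ is then in service. They are not removed at $a$, so they have been served there in full. Their work, plus $s$, fits into $[t_n-e,\tau]$. Therefore

$$t_{p'}-\tau+s\le X_a(p')-X_a(n)+e.\tag{6.6}$$

If $n=R^2$, the right-hand side is at most $(3\varepsilon-2)R$ by (6.1), contradicting (6.5). So $e=0$, and the right-hand side is at most $3\varepsilon R$. By (6.5), $p'=p+1$, and (6.6) implies (6.3). $\square$

**Proposition 6.2.** *For every class $k$ there is a constant $c^*>0$ such that*

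$$\mathbb P\Bigl\{k_0=k,\ \sum_jU_{j,0}\ge c^*\Bigr\}\ge c\,\frac{(\log D)^{d_k}}{D}.$$

*Proof.* Let $d=d_k$, and choose a chain $a_0\prec\dots\prec a_d$ with $a_d\in\mathcal P(k)$. By (A4), we can choose $c^*$ so that $\mathbb P\{k_0=k,\ w_{a_d,0}-u_0\ge2c^*\}>0$. Let $Q$ be a large integer. Put $R_0=D$, and let $R_1>\dots>R_d$ be powers of $Q$ in $[Q,D/Q]$. Define

$$\mathcal E_r=\mathcal T(a_r,R_r)\cap\{X_{a_r}(n)\ge-4R_{r+1}\text{ for }n\le R_r^2\},\qquad r<d,$$

$$\mathcal E_d=\mathcal T(a_d,R_d)\cap\{k_0=k,\ X_{a_d}(n)\ge c^*\text{ for }1\le n\le R_d^2\},$$

and let $\mathcal E=\mathcal E_0\cap\dots\cap\mathcal E_d$.

*The event $\mathcal E$ forces a loss.* The lead-time hypothesis of Lemma 6.1 holds for $(a_0,R_0)$ by (A2). Suppose it holds for $(a_r,R_r)$, with $r<d$. On $\mathcal E_{r+1}$ we have $|X_{a_r}(n)|\le3R_{r+1}$ and $u_n\le R_{r+1}$ for $n\le R_{r+1}^2$. By (6.3), ranks in $[0,R_{r+1}^2)$ are served at $a_r$ only at lead times at most $8R_{r+1}$. Since $a_r\prec a_{r+1}$, the hypothesis holds for $(a_{r+1},R_{r+1})$.

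Now apply (6.3) at $(a_d,R_d)$ with $p=0$. Customer $0$ receives service at most $v_{a_d,0}-c^*$ at station $a_d$. Thus $U_{a_d,0}\ge c^*$.

*The probability of $\mathcal E$.* We show by downward induction that $\mathbb P(\mathcal E_r\cap\dots\cap\mathcal E_d)\ge c/R_r$, where $c$ does not depend on $Q$ once $Q$ is large.

For $r<d$, put $n_0=2R_{r+1}^2$ and $z=R_{r+1}$, and work on $\mathcal E_{r+1}\cap\dots\cap\mathcal E_d$. For $r=d$, put $z=1$ and $n_0=\lceil1+1/c^*\rceil$. In this case work on the event that the first $n_0$ marks are of class $k$, are bounded by a suitable constant, and satisfy $w_{a_d}-u\ge2c^*$. In both cases we start from an event in $\mathcal F_{n_0}$ of probability at least $c/z$. On it, $|X_i(n)|\le Cz$ for all $i$ and $n\le n_0$. The process $X_{a_r}$ respects the lower bound required in $\mathcal E_r$ up to $n_0$, and exceeds that bound by at least $z$ at $n_0$.

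Apply Lemma 4.2(b) after $n_0$, with $R=\lfloor\sigma R_r\rfloor$, and put $n_1=n_0+R^2$. First choose the constant $\sigma$ small, and then choose $Q$ large. With conditional probability at least $cz/R_r$, the following all hold:

- $X_{a_r}$ respects its lower bound up to $n_1$;
- $X_{a_r}(n_1)\ge\eta\sigma R_r/2$;
- the inequality in (6.1), at scale $R_r$, holds up to $n_1$ with $\varepsilon/2$ in place of $\varepsilon$.

After $n_1$, the increments of $X/R_r$ stay within $\min\{\varepsilon/2,\eta\sigma/4\}$ of those of $\varphi$ with probability at least $c$. This follows from Donsker's theorem and the full support of nondegenerate Brownian motion, uniformly over the bounded scaled drifts. As $\varphi_{a_r}$ increases on $[0,1]$, we obtain (6.1) and the lower bound in $\mathcal E_r$. Subtracting the probability $O(R_r^{-2})$ that (6.2) fails completes the induction. In particular, $\mathbb P(\mathcal E)\ge c/D$.

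*Disjointness.* Take two different sequences $(R_r)$ and $(R_r')$. Let $r$ be the largest index at which they differ, say $R_r<R_r'$. The first event requires $X_{a_r}(2R_r^2)\le-R_r$. The second requires $X_{a_r}(2R_r^2)\ge-4R_{r+1}>-R_r$ if $r<d$, and $X_{a_r}(2R_r^2)>0$ if $r=d$. So the events are disjoint. There are at least $c(\log D)^d$ sequences, and the proposition follows. $\square$

## 7. Frontiers along a branch

We return to the forward numbering of customers. Let $1,\dots,j$ be a branch with $j\ge2$, and put $\Lambda=\log D$ and $\Delta=y_*D/4$. Let $E_i(m)$ be the last time at which one of the stations $1,\dots,i$ holds a customer numbered at most $m$. The *frontiers*

$$F_i(m)=t_m-E_i(m)$$

satisfy $\infty\ge F_1(m)\ge\dots\ge F_j(m)\ge0$. Because priority is preemptive, they do not depend on later customers. Clearly

$$F_1(m)\ge\min\{F_1(m-1),4\Delta\}-v_{1,m}.\tag{7.1}$$

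Call $m$ *good* if the backward walk from customer $m$ satisfies $S^*(\lceil2y^*D\rceil)\le D^{3/4}$. This fails with probability smaller than any power of $1/D$. We call such events *negligible*. They may be included or excluded freely below, since every integrand is bounded by a polynomial in $D$ and the current mark.

**Lemma 7.1.** *If $m$ is good and $F_1(m-1)\le\Delta$, then for $i\le j$,*

$$F_i(m)=\bigl(\min\{F_i(m-1)+u_m,\ F_{i-1}(m)\}-v_{i,m}\bigr)^+,\tag{7.2}$$

*where $F_0=\infty$. The negative part of the same expression is $U_{i,m}$.*

*Proof.* If customer $m$ does not visit station 1, there is nothing to prove. Otherwise it arrives before $E_1(m-1)$.

Suppose it is served before that time. Let $[\beta,E_1(m-1))$ be the last busy interval of the earlier customers at station 1. Then $\beta\ge t_m-y^*D$. The customers served in this interval entered the network no earlier than $\beta$, so their deadlines lie in $[\beta+4\Delta,t_{m-1}]$. Their work is at least $t_{m-1}-\Delta-\beta$, which exceeds the length of that interval by $3\Delta$. By (4.1), this is impossible for good $m$.

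So customer $m$ begins service at $E_1(m-1)$ and is never preempted at station 1. By induction, at each later station $i$ of the branch on its route, it arrives after all earlier customers who come there. It is then served from time $\max\{E_i(m-1),E_{i-1}(m)\}$ until completion or until $t_m$. This is (7.2). The formula remains valid if the customer has already been removed or has left the branch. $\square$

**Lemma 7.2.** *For $m\ge4D^2$, $i\le j$ and $x\ge1$,*

$$\mathbb P\{F_i(m)\le x\}\le Cx\Lambda^{i-1}/D,\qquad\mathbb EU_{i,m}\le C\Lambda^{i-1}/D,\tag{7.3}$$

$$\mathbb E[U_{j,m};\ F_1(m-1)\ge\Delta/4]\le C\Lambda^{j-2}/D.\tag{7.4}$$

*Proof.* On a branch, $d(k,i)=i-1$, so (7.3) follows from Proposition 5.3.

For (7.4), apply Lemma 5.2 with $x=1$. If $j$ moves of type (iii) occur, one of them uses a witness at station 1, of some rank $p<\theta_H$ and with lead time at most $Br_H$. Then $F_1(m-p)\le Br_H$. Outside a negligible event, all customers from $m-p$ to $m$ are good. Iterating (7.2) for $i=1$ gives

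$$F_1(m)\le Br_H+2\max_{n\le p}|X_1(n)|\le C\varepsilon_0D<\Delta/8,$$

if $\varepsilon_0$ is small. By (7.1), this excludes $F_1(m-1)\ge\Delta/4$. So on the event in (7.4) at most $j-1$ intervals fail to be costly, and the proof of Proposition 5.3 gives the exponent $j-2$. $\square$

Let $\langle\cdot\rangle$ denote expectation, averaged over a block $m_0<m\le m_0+D^3$ with $m_0\ge4D^2$. We drop the subscript $m$ and write $F=F(m-1)$ and $F'=F(m)$. Put $\Pi_i=\kappa_i\cdots\kappa_j$ and $\Pi_{j+1}=1$.

**Proposition 7.3.** *Uniformly in $m_0$,*

$$\langle U_j\rangle=\Pi_2\frac{\Lambda^{j-1}}{(j-1)!}\langle U_1\rangle+O(\Lambda^{j-3/2}/D).$$

*Proof.* *Step 1: a balance equation.* Put $Z=1+u+\sum_{i\le j}v_i$. The recursion (7.2) reads

$$F_i'-F_i=u-v_i+U_i-I_i,\qquad I_i=(F_i+u-F'_{i-1})^+,\qquad I_1=0.$$

Induction on $i$ shows that $F_i-\sum_{l\le i}v_l\le F_i'\le F_i+u$. Hence $|F_i'-F_i|$, $U_i$ and $I_i$ are at most $Z$, and

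$$U_i>0\ \Rightarrow\ F_i\le Z,\qquad I_i>0\ \Rightarrow\ F_{i-1}-F_i\le Z.\tag{7.5}$$

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty]$. Put $\chi=\chi_0(F_1/\Delta)$ and $\chi'=\chi_0(F_1'/\Delta)$.

Let $\Psi$ be a $C^1$ function of the frontiers that is $O(D\Lambda^j)$ for $F_1\le2\Delta$. Suppose that $|\Psi|\le BD$ and $|\nabla\Psi|\le B$ for $\Delta/8\le F_1\le2\Delta$, with some $B\ge1$. We claim that

$$\langle\chi\,(\Psi(F')-\Psi(F))\rangle=O(B/D).\tag{7.6}$$

The average of $\chi'\Psi(F')-\chi\Psi(F)$ telescopes to $O(\Lambda^j/D^2)$. It differs from the left-hand side of (7.6) by

$$\langle(\chi'-\chi)\Psi(F)\rangle+\langle(\chi'-\chi)(\Psi(F')-\Psi(F))\rangle.$$

Up to negligible events, $\chi'\ne\chi$ only when $\Delta/5\le F_1\le\Delta$, and there $F_1'=F_1+u-v_1$. The conditional mean of $\chi'-\chi$ is then $O(D^{-2})$, and $|\chi'-\chi|\le CZ/D$. Both terms are thus $O(B/D)$, which proves (7.6).

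Taking $\Psi=F_i$ in (7.6) and using (7.3), we obtain

$$\langle\chi(I_i+U_i)\rangle\le C\Lambda^{i-1}/D,\qquad\langle(1+F_i)^{-2}\rangle\le C\Lambda^{i-1}/D.\tag{7.7}$$

*Step 2: test functions.* Fix $2\le i\le j$ and put $q=j-i+1$. On the wedge $0\le y\le x$, use the complex coordinate

$$z=x+\mathrm i\,(y-b_ix)/s_i,$$

in which the covariance $\Gamma_i$ is isotropic. The side $y=0$ has argument $\phi=-\arctan(b_i/s_i)$, and the side $y=x$ has argument $\phi+s_i/\kappa_i$. Let $g$ be the primitive of $(\log z-\mathrm i\phi)^q/q!$ on the right half-plane that tends to zero at the origin. Let $f_i(x,y)$ be $\operatorname{Re}g(z)$ multiplied by a smooth function of $x$ that vanishes for $x\le2$ and equals one for $x\ge3$. For $x\ge3$,

$$\partial_yf_i=-s_i^{-1}\operatorname{Im}g',\qquad\partial_xf_i=\operatorname{Re}g'+b_is_i^{-1}\operatorname{Im}g',\qquad\operatorname{tr}(\Gamma_i\nabla^2f_i)=0.$$

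Write $\operatorname{lg}x=\log(2+x)$. The following estimates hold for $x\le2\Delta$:

$$f_i=\frac{x\operatorname{lg}^qx}{q!}+O((1+x)\Lambda^{q-1}),\qquad\partial_xf_i=\frac{\operatorname{lg}^qx}{q!}+O(\Lambda^{q-1}),\qquad\partial_yf_i=O(\Lambda^{q-1}),\tag{7.8}$$

$$\partial_yf_i(x,0)=0,\qquad\partial_yf_i(x,x)=-\frac{\operatorname{lg}^{q-1}x}{\kappa_i\,(q-1)!}+O(\Lambda^{q-2}+\mathbb I_{\{x\le3\}}),\tag{7.9}$$

$$|\nabla^2f_i|\le\frac{C\Lambda^{q-1}}{1+x},\qquad|\nabla^3f_i|\le\frac{C\Lambda^{q-1}}{(1+x)^2}.\tag{7.10}$$

We shall apply (7.6) to

$$\Psi=F_j+\sum_{i=2}^j\Pi_if_i(F_{i-1},F_i)-\Pi_2\frac{\Lambda^{j-1}}{(j-1)!}F_1.$$

By (7.8), the last term cancels the leading part of $\Pi_2f_2$ when $F_1$ is of order $D$. So we may take $B=C\Lambda^{j-2}$. More precisely,

$$|\nabla\Psi|\le C\Lambda^{j-2}(1+|\Lambda-\operatorname{lg}F_1|),\qquad\text{and hence}\qquad\langle\chi|\nabla\Psi|\rangle\le C\Lambda^{j-2},\tag{7.11}$$

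where the second bound uses (7.3) with $i=1$.

*Step 3: expansion.* Let $(x,y)=(F_{i-1},F_i)$, $\xi=(u-v_{i-1},u-v_i)$ and $V=I_{i-1}+U_{i-1}+I_i+U_i$. Put

$$\mathcal R=\Lambda^{q-1}\left(\frac{VZ}{1+x}+\frac{Z^4}{(1+x)^2}\right).$$

The increment of $f_i$ equals

$$\nabla f_i\cdot\xi+\tfrac12\xi^{\mathsf T}\nabla^2f_i\,\xi+(U_{i-1}-I_{i-1})\partial_xf_i+(U_i-I_i)\partial_yf_i+O(\mathcal R).\tag{7.12}$$

If $Z\le(1+x)/2$, this follows from Taylor's formula and (7.10). Otherwise every term is $O(\Lambda^{q-1}Z^2)$, and hence $O(\mathcal R)$.

The mark is independent of $F$, and $V\le4Z$. The Cauchy–Schwarz inequality and (7.7) give

$$\Bigl\langle\frac{\chi VZ}{1+x}\Bigr\rangle\le C\langle\chi V\rangle^{1/2}\langle(1+x)^{-2}\rangle^{1/2}\le C\Lambda^{i-3/2}/D.$$

Consequently $\langle\chi\mathcal R\rangle\le C\Lambda^{j-3/2}/D$.

By (7.5) and (7.8)–(7.10), the terms $U_{i-1}\partial_xf_i$ and $U_i\partial_yf_i$ are $O(\mathcal R)$, and

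$$-I_i\,\partial_yf_i=\frac{I_i\operatorname{lg}^{q-1}F_i}{\kappa_i(q-1)!}+O(\Lambda^{q-2}I_i+\mathcal R),\qquad I_{i-1}\partial_xf_i=\frac{I_{i-1}\operatorname{lg}^qF_{i-1}}{q!}+O(\Lambda^{q-1}I_{i-1}).$$

Since $\mathbb E\xi\xi^{\mathsf T}=\Gamma_i+O(1/D)$, the quadratic term in (7.12) has conditional mean $O(\mathbb I_{\{x\le3\}}+\Lambda^{q-1}/D)$. The terms linear in the variables $u-v_i$, taken over all of $\Psi$, have conditional mean $O(|\nabla\Psi|/D)$. By (7.7) and (7.11), all these errors contribute $O(\Lambda^{j-3/2}/D)$.

Now put

$$e_i=\Pi_{i+1}\langle\chi I_i\operatorname{lg}^{j-i}F_i\rangle/(j-i)!,$$

so that $e_1=0$. We have shown that, up to the stated error, $\Pi_if_i$ contributes $e_i-e_{i-1}$ to (7.6). The term $F_j$ contributes $\langle\chi U_j\rangle-e_j$. The last term of $\Psi$ contributes $-\Pi_2\Lambda^{j-1}\langle\chi U_1\rangle/(j-1)!$. The $e_i$ cancel in the sum.

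Finally, we may remove $\chi$ from $\langle\chi U_j\rangle$ by (7.4). We may remove it from $\langle\chi U_1\rangle$ by (7.1), since $U_1>0$ implies $F_1'=0$. $\square$

## 8. Proofs of the main results

*Proof of Theorem 3.1.* Both lower bounds follow from Proposition 6.2. If customer $m$ is of class $k$ and misses its deadline, then $\mathcal A_{k,j}(1)$ occurs for some $j\in\mathcal P(k)$. Since $d(k,j)\le d_k$, Proposition 5.3 gives the upper bound on the probability. For lost work, multiply its conditional bound by $\sum_jv_{j,m}$ and take expectations. $\square$

*Proof of Theorem 3.2.* (a) Customers $m+1,\dots,m+D^2$ can be served only during $[t_m-y^*D,\ t_{m+D^2}]$. Their lost work at station $j$ is therefore at least

$$\Bigl(\sum_{l=m+1}^{m+D^2}(v_{j,l}-u_l)-y^*D\Bigr)^+.$$

By (A3), (A4) and the central limit theorem, this has mean at least $cD$.

(b) Cut the last $y_*D$ time units before a customer's deadline into $J$ equal windows. Serve the customer at the $l$th station of its route only during its $l$th window, and discard it if that service is not finished when the window closes. At each station, serve customers in the order in which their windows open.

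Compare station $j$ with a single queue that receives all customers of the classes in $\mathcal C(j)$, whether or not they were discarded upstream. At an arrival, the workload of either queue jumps from $W$ to $\min\{W+v,\ y_*D/J\}$. The customer is lost exactly when $W+v>y_*D/J$. This recursion is monotone, so the comparison queue loses every customer that station $j$ loses.

The input to the comparison queue is a superposition of shifted independent Poisson streams. After a change of time unit, it satisfies (A1)–(A4) with one station. Proposition 5.3 therefore bounds the probability of loss, given the customer's own service times, by $C(1+w_j)^2/D$. Multiply by $1$, or by the customer's total service time, and sum over $j$.

The last assertion of the theorem follows from (a), (b) and Theorem 3.1. $\square$

*Proof of Theorem 3.3.* Averaging Proposition 7.3 over consecutive blocks gives

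$$\ell_j=\Pi_2\frac{\Lambda^{j-1}}{(j-1)!}\,\ell_1+O(\Lambda^{j-3/2}/D).$$

By Theorem 3.2(a), $\ell_1\ge c/D$. $\square$

## 9. A line of exponential stations

Consider one class with route $(1,\dots,J)$ and constant lead time $D$. Interarrival and service times are independent and exponential with mean one. The recursion (7.2) now holds for every $m$, provided we put $F_0\equiv D$ and $F_i(0)=D$.

**9.1. A fixed number of stations.** The stationary law of $\min\{F_1(m-1)+u_m,D\}$ has density $1/(1+D)$ on $(0,D)$ and an atom of mass $1/(1+D)$ at $D$, as one checks directly from (7.2). Hence $\ell_1=1/(1+D)$.

Here $\Gamma_{i,i}=2$ and $\Gamma_{i-1,i}=1$. So $b_i=1/2$, $s_i=\sqrt3/2$ and $\kappa_i=3\sqrt3/(2\pi)$. By lack of memory, $\mathbb EU_{J,m}$ equals the probability that customer $m$ misses its deadline. Theorem 3.3 now gives (1.1).

**9.2. A growing number of stations.** The logarithms have a drastic effect in lines of moderate length. The following result is proved directly, since the constants in Theorem 3.3 depend on $J$.

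**Theorem 9.1** (Collapse of EDF). *Let $i_0=1+\lceil\log D/\log(4/3)\rceil$ and $J\ge i_0+2$. Under EDF, the long-run fraction of customers who meet their deadlines is at most $11/(J-i_0-1)$. Under the window policy of Theorem 3.2, the fraction who miss them is at most $J^2/D$. In particular, if $4\log D\le J=o(\sqrt D)$, then the fraction of missed deadlines tends to one under EDF and to zero under the window policy.*

*Proof.* Under the window policy each station loses a fraction at most $1/(1+D/J)$, by Section 9.1 and the comparison in Section 8. This proves the second assertion.

For EDF, fix $i\ge2$. Let $(x,y)$ and $(x',y')$ be the values of $(F_{i-1},F_i)$ at $m-1$ and at $m$. Write $u=u_m$, $v=v_{i-1,m}$ and $v'=v_{i,m}$. Define

$$f(x,y)=6y(x-y)^2-x^3,\qquad\phi(s)=f\bigl(s,(\min\{y+u,s\}-v')^+\bigr),\quad s\ge0.$$

Then $f(x',y')=\phi(x')$. Since $\partial_xf=-3(x-2y)^2$, the function $\phi$ is nonincreasing outside $(v',y+u)$. Inside that interval, $\phi'(s)=6v'^2-3s^2$. So the total increase of $\phi$ is at most $3v'^3$.

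Put $\tilde x=x+u-v$ and $\tilde y=\min\{y+u,\tilde x\}-v'$. We have $x'\le\tilde x^+$. Also $f(\tilde x,\tilde y)\le-\tilde x^3$ when $\tilde y\le0$. It follows that

$$f(x',y')\ge f(\tilde x,\tilde y)-v^3-3v'^3.$$

With $w=x-y\ge0$, we have $\tilde x-\tilde y=(w-v)^++v'$ and $\tilde y=y+u-v'-(v-w)^+$. Given $(x,y)$, exponential integrals yield

$$\mathbb E\tilde x^3=x^3+6x,\qquad\mathbb E(\tilde x-\tilde y)^2=w^2+2,\qquad\mathbb E[\tilde y(\tilde x-\tilde y)^2]\ge y(w^2+2)-2w-6.$$

Therefore

$$\mathbb E[f(x',y')-f(x,y)\mid x,y]\ge24y-18x-60.$$

Let $\overline F_i$ be the upper limit of the Cesàro averages of $\mathbb EF_i(m)$. As $f$ is bounded on $[0,D]^2$, averaging over $m$ gives $\overline F_i\le\frac34\overline F_{i-1}+\frac52$. Hence

$$\overline F_{i_0}\le(3/4)^{i_0-1}D+10\le11.$$

Customer $m$ meets its deadline only if $F_{i_0}(m)\ge\sum_{i>i_0}v_{i,m}$. This sum is independent of $F_{i_0}(m)$, and its reciprocal has mean $1/(J-i_0-1)$. Markov's inequality gives the first assertion. The last one follows because $1/\log(4/3)<4$. $\square$

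## REFERENCES

[1] Atar, R. and Shadmi, Y. (2020). Fluid limits for earliest-deadline-first networks. arXiv:2009.07169.

[2] Bramson, M. (2001). Stability of earliest-due-date, first-served queueing networks. *Queueing Syst.* **39** 79–102.

[3] Burdzy, K., Kang, W. and Ramanan, K. (2009). The Skorokhod problem in a time-dependent interval. *Stochastic Process. Appl.* **119** 428–452.

[4] Doytchinov, B., Lehoczky, J. P. and Shreve, S. E. (2001). Real-time queues in heavy traffic with earliest-deadline-first queue discipline. *Ann. Appl. Probab.* **11** 332–379.

[5] Kao, B. and Garcia-Molina, H. (1997). Deadline assignment in a distributed soft real-time system. *IEEE Trans. Parallel Distrib. Syst.* **8** 1268–1274.

[6] Kruk, Ł. (2008). Stability of two families of real-time queueing networks. *Probab. Math. Statist.* **28** 179–202.

[7] Kruk, Ł. (2011). An open queueing network with asymptotically stable fluid model and unconventional heavy traffic behavior. *Math. Oper. Res.* **36** 538–551.

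[8] Kruk, Ł., Lehoczky, J., Ramanan, K. and Shreve, S. (2011). Heavy traffic analysis for EDF queues with reneging. *Ann. Appl. Probab.* **21** 484–545.

[9] Kruk, Ł., Lehoczky, J., Shreve, S. and Yeung, S.-N. (2004). Earliest-deadline-first service in heavy-traffic acyclic networks. *Ann. Appl. Probab.* **14** 1306–1352.

[10] Leighton, F. T., Maggs, B. M., Ranade, A. G. and Rao, S. B. (1994). Randomized routing and sorting on fixed-connection networks. *J. Algorithms* **17** 157–205.

[11] Liang, B. and Dong, M. (2007). Packet prioritization in multihop latency aware scheduling for delay constrained communication. *IEEE J. Sel. Areas Commun.* **25**.

[12] Loynes, R. M. (1962). The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* **58** 497–520.

[13] Panwar, S. S., Towsley, D. and Wolf, J. K. (1988). Optimal scheduling policies for a class of queues with customer deadlines to the beginning of service. *J. ACM* **35** 832–844.

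[14] Spitzer, F. (1958). Some theorems concerning 2-dimensional Brownian motion. *Trans. Amer. Math. Soc.* **87** 187–197.

[15] Varadhan, S. R. S. and Williams, R. J. (1985). Brownian motion in a wedge with oblique reflection. *Comm. Pure Appl. Math.* **38** 405–443.

[16] Williams, R. J. (1985). Reflected Brownian motion in a wedge: Semimartingale property. *Z. Wahrsch. Verw. Gebiete* **69** 161–176.
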